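\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Over}{\mathrm{Over}}
\newcommand{\Oqr}{\mathrm{Over_{qr}}}
\newcommand{\Ofl}{\mathrm{Over_{flat}}}
\newcommand{\Osl}{\mathrm{Over_{sloc}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\imp}[2]{(#1 $\Longrightarrow$ #2)}

\title[Spectrality of flat overrings and sublocalizations]{Spectrality of the spaces of flat overrings and sublocalizations}
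\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the integral domains for which the space of flat overrings, or the space of sublocalizations, is spectral or is proconstructible in the space of all overrings; neither space is spectral in general. We then prove that the flat overrings of a normal quasi-excellent domain always form a spectral space, and that those of a domain essentially of finite type over a field do so exactly when only finitely many prime ideals split in the integral closure.
\end{abstract}

\maketitle

\section{Introduction}
With the Zariski topology, the set $\Over(D)$ of overrings of an integral domain $D$ is a spectral space \cite[Proposition 3.5]{Fi}. In \cite{Sp}, Spirito considered four of its subspaces: the localizations at prime ideals, the quotient rings $\Oqr(D)$, the flat overrings $\Ofl(D)$ and the sublocalizations $\Osl(D)$, that is, the intersections of localizations. For each of them he asked when it is spectral and when it is proconstructible in $\Over(D)$.

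He solved both problems for the first two spaces. They are always spectral; the first is proconstructible if and only if $D$ is \emph{rad-colon coherent}, meaning that each conductor $(D:_Dx)$ has the same radical as a finitely generated ideal, and the second if and only if this ideal can be taken principal \cite[Theorems 3.2 and 4.4]{Sp}. For $\Osl(D)$ he showed that the two properties are equivalent, and that rad-colon coherence is sufficient for them. For $\Ofl(D)$ he reduced proconstructibility to a compactness condition, and left spectrality open. No example is given in \cite{Sp} where one of these two spaces fails to be spectral.

In this paper we treat the two remaining spaces, for arbitrary domains. We first show that $\Oqr(D)$, $\Ofl(D)$ and $\Osl(D)$ have the same constructible closure (Section \ref{sect:closure}). In Section \ref{sect:sloc} we deduce that $\Osl(D)$ is spectral if and only if the closed sets $\V((D:_Dx))$ have a finite covering property (Theorem \ref{teor:sloc}). This condition can fail; it is equivalent to rad-colon coherence in dimension one, but is weaker in general. In Section \ref{sect:flat} we prove that $\Ofl(D)$ is proconstructible if and only if all the open sets $\D((D:_Dx))$ are affine, if and only if all sublocalizations are flat (Theorem \ref{teor:flat-proc}); the last property is the subject of a question of Heinzer and Roitman \cite[Question 2.11]{HR}. We also prove that $\Ofl(D)$ is spectral if and only if every flat overring is a directed union of finitely generated flat overrings (Theorem \ref{teor:flat-spec}).

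Deciding when this last condition holds is the harder part of the paper. In Section \ref{sect:exc} we show that it holds for every normal quasi-excellent domain and, more generally, for every quasi-excellent domain in which only finitely many primes split in the integral closure (Theorem \ref{teor:exc}). In Section \ref{sect:ft} we prove the converse for domains essentially of finite type over a field, which classifies them completely (Theorem \ref{teor:ft}). The first theorem does not extend to all normal Noetherian domains (Example \ref{ex:normal}), and the second does not extend to all excellent domains (Example \ref{ex:complete}).

The last two sections are related to some earlier work in algebraic geometry. Flat overrings are weakly \'etale algebras. De Jong and Olander proved that a weakly \'etale algebra over an excellent regular domain containing a field is ind-\'etale \cite[Theorem 3]{dJO}, while this fails over a suitable reducible curve \cite[Tag 09AP]{St}. Our Proposition \ref{prop:key} is modelled on the finiteness results of Boissi\`ere, Gabber and Serman for the Cartier loci of Weil divisors on normal varieties \cite{BGS}. Divisors with affine complement, and their relation to numerical triviality, were studied by Brenner \cite{Br}.

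\section{Preliminaries}
\subsection{Spectral spaces}
Compact spaces need not be Hausdorff. A space is \emph{spectral} if it is compact and $T_0$, its compact open sets form a basis stable under finite intersections, and each irreducible closed set has a generic point \cite{Ho1}. The compact open sets and their complements generate the \emph{constructible topology}, which is compact. Its closed sets are called \emph{proconstructible}; they are spectral subspaces.

\subsection{Overrings}
Throughout, $D$ is a domain with quotient field $K$. If $I$ is an ideal, $\V(I)$ is the set of primes containing $I$ and $\D(I)$ is its complement. The sets $\B(F):=\{T\in\Over(D)\mid F\subseteq T\}$, with $F\subseteq K$ finite, are a basis of $\Over(D)$. The sets $\B(F)\setminus(\B(y_1)\cup\dots\cup\B(y_m))$ are a basis of its constructible topology.

For $\emptyset\neq\Delta\subseteq\Spec(D)$ and $E\subseteq K$, we write
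\[
D_\Delta:=\bigcap_{P\in\Delta}D_P,\qquad \Sigma(E):=\{P\mid E\subseteq D_P\},\qquad \Omega(E):=D_{\Sigma(E)}.
\]
Thus $\Omega(E)$ is the least sublocalization containing $E$, and $\Sigma(\Omega(E))=\Sigma(E)$. If $F$ is finite, $\Sigma(F)=\D((D:_DF))$ is open.

By \cite[Theorems 1 and 2]{Ri}, an overring $T$ is flat if and only if $PT=T$ for all primes $P\notin\Sigma(T)$, if and only if $(D:_Dx)T=T$ for all $x\in T$. It follows that flat overrings are closed under composita and directed unions. A flat overring $T$ is a sublocalization, and for every ideal $I$ of $D$ we have
\begin{equation}\label{eq:flat}
IT=T\iff\Sigma(T)\subseteq\D(I).
\end{equation}
An overring is \emph{finitely generated} if it is so as a $D$-algebra.

\subsection{Affine open sets}
If $U\subseteq\Spec(D)$ is open and nonempty, $D_U$ is its ring of sections. If $U$ is also compact, $(D\setminus Q)^{-1}D_U$ is the ring of sections of $U\cap\Spec(D_Q)$, for every prime $Q$. Finite intersections of affine open sets are affine. If $D$ is Noetherian, the complement of a nonempty affine open set is empty or of pure codimension one \cite[IV, 21.12.7]{EGA}.

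\begin{lemma}\label{lemma:affine}
Let $I\neq(0)$ be an ideal of $D$, and let $F\subseteq K$ be finite.
\begin{enumerate}[(a)]
\item $U:=\D(I)$ is affine if and only if $ID_U=D_U$. In this case $D_U$ is a finitely generated flat overring, and $\Sigma(D_U)=U$.
\item $\Omega(F)$ is flat if and only if $\Sigma(F)$ is affine.
\item If $A$ is a finitely generated flat overring, $\Sigma(A)$ is open and affine.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $U$ is affine, $\Spec(D_U)\to\Spec(D)$ is an open immersion with image $U$, and all the assertions follow. Conversely, let $a_1,\dots,a_n\in I$ generate the unit ideal of $D_U$. The sets $\D(a_i)\subseteq U$ are affine, and hence so is $U$ \cite[Exercise II.2.17]{Ha}.

(b) If $\Omega(F)$ is flat, then $(D:_DF)\Omega(F)=\Omega(F)$ by \eqref{eq:flat}. Both implications now follow from (a).

(c) If $A=D[F]$ is flat, it equals $\Omega(F)$, and (b) applies.
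\end{proof}

\section{The constructible closure}\label{sect:closure}
The results for arbitrary domains rest on the fact that there are enough quotient rings to separate a sublocalization from a finite set.

\begin{lemma}\label{lemma:sep}
Let $E\subseteq K$ and $y_1,\dots,y_m\in K\setminus\Omega(E)$. Some quotient ring of $D$ contains $E$ and none of the $y_j$.
\end{lemma}
\begin{proof}
If $m=0$, take $K$. Otherwise, choose $P_j\in\Sigma(E)$ with $y_j\notin D_{P_j}$, and let $S:=D\setminus\bigcup_jP_j$. If $x\in E$, the ideal $(D:_Dx)$ lies in no $P_j$, so it meets $S$ by prime avoidance. Hence $E\subseteq S^{-1}D\subseteq D_{P_j}$ for all $j$.
\end{proof}

\begin{teor}\label{teor:closure}
For $T\in\Over(D)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is in the constructible closure of $\Oqr(D)$;
\item $T$ is in the constructible closure of $\Osl(D)$;
\item $\Omega(F)\subseteq T$ for all finite $F\subseteq T$;
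\item $T$ is a directed union of sublocalizations.
\end{enumerate}
In particular, $\Oqr(D)$, $\Ofl(D)$ and $\Osl(D)$ have the same constructible closure.
\end{teor}
\begin{proof}
The implication \imp{i}{ii} and the equivalence of (iii) and (iv) are clear.

\imp{ii}{iii} If $F\subseteq T$ and $y\in\Omega(F)\setminus T$, then $\B(F)\setminus\B(y)$ is a neighborhood of $T$ that contains no sublocalization.

\imp{iii}{i} If $T\in\B(F)\setminus\bigcup_{j=1}^m\B(y_j)$, then no $y_j$ is in $\Omega(F)$. By Lemma \ref{lemma:sep}, this neighborhood contains a quotient ring.
\end{proof}

The implication \imp{iv}{i} is also an instance of the results of \cite{FS} on suprema and infima in spectral spaces. The theorem shows that $\Oqr(D)$ is proconstructible if and only if it equals $\Osl(D)$. Together with \cite[Theorem 2.5]{HR}, this recovers \cite[Theorem 4.4]{Sp}.

\section{Sublocalizations}\label{sect:sloc}
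\begin{teor}\label{teor:sloc}
For a domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Osl(D)$ is spectral;
\item $\Osl(D)$ is proconstructible in $\Over(D)$;
\item every directed union of sublocalizations is a sublocalization;
\item if $y\in K$, $E\subseteq K$ and $\V((D:_Dy))\subseteq\bigcup_{x\in E}\V((D:_Dx))$, then the same inclusion holds for a finite subset of $E$.
\end{enumerate}
\end{teor}
\begin{proof}
Conditions (i) and (ii) are equivalent by \cite[Proposition 5.1]{Sp}, and (ii) and (iii) by Theorem \ref{teor:closure}.

The inclusion in (iv) means that $\Sigma(E)\subseteq\Sigma(y)$, that is, $y\in\Omega(E)$. So (iv) says that $\Omega(E)=\bigcup_F\Omega(F)$ for all $E$, where $F$ runs through the finite subsets of $E$. Under (iii), this union is a sublocalization containing $E$, which gives the equality. Under (iv), a directed union $T$ of sublocalizations satisfies $\Omega(T)=\bigcup_F\Omega(F)=T$.
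\end{proof}

Let $\Delta_t$ be the set formed by $(0)$ and the prime $t$-ideals of $D$. It is proconstructible in $\Spec(D)$, and it contains the minimal primes of every conductor $(D:_Dx)$ (see \cite[Section 5]{Sp}). The next corollary extends \cite[Theorem 5.5]{Sp}.

\begin{cor}\label{cor:t}
If $\Sigma(x)\cap\Delta_t$ is compact for all $x\in K$, then $\Osl(D)$ is spectral. This applies to rad-colon coherent domains, to Mori domains and to P$v$MDs.
\end{cor}
\begin{proof}
By hypothesis, each $\V((D:_Dx))\cap\Delta_t$ is open and closed in the constructible topology of $\Delta_t$. Given a covering as in Theorem \ref{teor:sloc}(iv), finitely many of its members therefore cover $\V((D:_Dy))\cap\Delta_t$. They contain all minimal primes of $(D:_Dy)$, so they cover $\V((D:_Dy))$.

In each of the three classes, $(D:_Dx)$ has the same radical or the same $t$-closure as a finitely generated ideal $J$. Then $\Sigma(x)\cap\Delta_t=\D(J)\cap\Delta_t$ is compact.
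\end{proof}

\begin{ex}
Rad-colon coherence is not necessary. Let $k$ be a field, and grade $R:=k[X,Z,Y_1,Y_2,\dots]$ by $\deg X=\deg Z=1$ and $\deg Y_n=-1$. Its degree zero part is $D=k[XY_n,ZY_n\mid n\geq1]$. Since $D=R\cap K$ is a Krull domain, $\Osl(D)$ is spectral by Corollary \ref{cor:t}. On the other hand, $(D:_DZ/X)$ is generated by all the $XY_n$. Any finite subset of it is killed by setting $Y_1=\dots=Y_m=0$ for some $m$, while no power of $XY_{m+1}$ is. Thus $D$ is not rad-colon coherent.
\end{ex}

\begin{prop}\label{prop:dim1}
If $\dim D=1$, then $\Osl(D)$ is spectral if and only if $D$ is rad-colon coherent.
\end{prop}
\begin{proof}
One implication is in Corollary \ref{cor:t}. Suppose that $\Osl(D)$ is spectral and that some $\Sigma(x)$ is not compact. Then there is a prime $Q\notin\Sigma(x)$ in the constructible closure of $\Sigma(x)$; note that $Q\neq(0)$. For $E:=D_Q\cup\{x\}$ we have $\Sigma(E)=\{(0)\}$, and so $\Omega(E)=K$.

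Take $0\neq a\in Q$. By Theorem \ref{teor:sloc}(iv), $a^{-1}\in\Omega(F)$ for a finite $F\subseteq E$, and $F\subseteq D[s^{-1}]\cup\{x\}$ for some $s\in D\setminus Q$. Hence $\Sigma(x)\cap\D(s)\subseteq\D(a)$. The constructible neighborhood $\D(s)\cap\V(a)$ of $Q$ then misses $\Sigma(x)$, a contradiction.
\end{proof}

\begin{ex}\label{ex:sloc}
Let $M$ be a maximal ideal of the ring $\overline{\ZZ}$ of all algebraic integers. Then $D:=\ZZ+M$ is one-dimensional, and $(D:_Dx)=M$ for $x$ in the nonempty set $\overline{\ZZ}\setminus D$. Every prime of a number field has several extensions to $\overline{\ZZ}$. So any finite subset of $M$ lies in another maximal ideal $M'$ of $\overline{\ZZ}$, and $M\nsubseteq M'\cap D$. Therefore $D$ is not rad-colon coherent, and $\Osl(D)$ is not spectral.
\end{ex}

\section{Flat overrings}\label{sect:flat}
We begin with proconstructibility. The implication \imp{ii}{i} below is \cite[Corollary 6.2]{Sp}.

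\begin{teor}\label{teor:flat-proc}
For a domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Ofl(D)$ is proconstructible in $\Over(D)$;
\item every sublocalization of $D$ is flat;
\item $\D((D:_Dx))$ is affine for all $x\in K$;
\item $(D:_Dx)\Omega(x)=\Omega(x)$ for all $x\in K$.
\end{enumerate}
If $D$ is Noetherian, they hold if and only if $\D(P)$ is affine for every prime $P$ associated to a nonzero principal ideal.
\end{teor}
\begin{proof}
Theorem \ref{teor:closure} gives \imp{i}{ii}, and Lemma \ref{lemma:affine} gives (ii $\Longrightarrow$ iii $\Longrightarrow$ iv).

\imp{iv}{i} Let $T$ be in the constructible closure of $\Ofl(D)$, and let $x\in T$. By Theorem \ref{teor:closure}, $\Omega(x)\subseteq T$, and so $(D:_Dx)T=T$. Hence $T$ is flat.

Let $D$ be Noetherian. Each $P$ as in the statement is a conductor $(D:_Dx)$. Conversely, the minimal primes of $(D:_Db/a)=(aD:_Db)$ are associated to $aD$, so $\D((D:_Db/a))$ is a finite intersection of such sets $\D(P)$.
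\end{proof}

\begin{teor}\label{teor:flat-spec}
For a domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Ofl(D)$ is spectral;
\item every flat overring is a directed union of finitely generated flat overrings;
\item for every flat overring $T$ and every open set $O\supseteq\Sigma(T)$, there is an affine open set $U$ with $\Sigma(T)\subseteq U\subseteq O$.
\end{enumerate}
\end{teor}
\begin{proof}
Write $\mathcal{F}:=\Ofl(D)$, and let $\mathcal{G}$ be the set of its finitely generated members. As $\mathcal G$ is closed under composita, (ii) means that for every $T\in\mathcal{F}$ and every finite $F\subseteq T$ there is $A\in\mathcal{G}$ with $F\subseteq A\subseteq T$.

\imp{i}{ii} Given $F\subseteq T$, choose a compact open subset $\mathcal U$ of $\mathcal{F}$ with $T\in\mathcal U\subseteq\B(F)$. Write $\mathcal U=\mathcal{F}\cap\bigcup_{i=1}^n\B(F_i)$. A flat overring contains $F_i$ if and only if it contains $\Omega(F_i)$. Let $A=\Omega(F_j)$ be minimal among those $\Omega(F_i)$ that are contained in $T$.

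Suppose that $A$ is not flat. No $R\in\mathcal U$ is contained in $A$, since $\Omega(F_i)\subseteq R\subseteq A$ would force $R=A$. So the sets $\B(y)$ with $y\in K\setminus A$ cover $\mathcal U$, and finitely many of them, say $\B(y_1),\dots,\B(y_m)$, suffice. But Lemma \ref{lemma:sep} gives a quotient ring that contains $F_j$, hence lies in $\mathcal U$, and contains none of $y_1,\dots,y_m$. This is a contradiction.

Thus $A$ is flat, and $A\in\mathcal{G}$ by Lemma \ref{lemma:affine}. Since $A\in\mathcal U$, we have $F\subseteq A\subseteq T$.

\imp{ii}{i} For $A\in\mathcal{G}$, the set $\mathcal U_A:=\{R\in\mathcal{F}\mid A\subseteq R\}$ is open, and it is compact because it has a least element. By (ii), these sets are a basis of the $T_0$ space $\mathcal{F}=\mathcal U_D$, and $\mathcal U_A\cap\mathcal U_{A'}=\mathcal U_{AA'}$.

Let $C\subseteq\mathcal{F}$ be closed and irreducible. The family of the $A\in\mathcal{G}$ such that $\mathcal U_A$ meets $C$ is directed, so its union $T$ is flat. If $T\in\mathcal U_A$, then $A$ is contained in a member of the family, and $\mathcal U_A$ meets $C$. Hence $T\in C$. By (ii), every $R\in C$ is contained in $T$, and so lies in the closure of $\{T\}$. Thus $T$ is a generic point of $C$.

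\imp{ii}{iii} Let $O=\D(I)$. By \eqref{eq:flat}, $IT=T$, so $IA=A$ for some $A\in\mathcal{G}$ contained in $T$. Take $U:=\Sigma(A)$.

\imp{iii}{ii} Given $F\subseteq T$, apply (iii) to $O:=\Sigma(F)$. Then $D_U\in\mathcal{G}$ and $F\subseteq D_U\subseteq T$.
\end{proof}

\begin{cor}\label{cor:dim1}
If $\dim D=1$, then $\Ofl(D)$ is spectral.
\end{cor}
\begin{proof}
Let $T$ be flat and $\Sigma(T)\subseteq\D(I)$. By \eqref{eq:flat}, $JT=T$ for a finitely generated $J\subseteq I$. Put $U:=\D(J)$, so that $\Sigma(T)\subseteq U\subseteq\D(I)$. For every prime $Q\supseteq J$ we have $(D\setminus Q)^{-1}D_U=K$. Hence $JD_U=D_U$, and $U$ is affine.
\end{proof}

In particular, the ring of Example \ref{ex:sloc} has $\Ofl(D)$ spectral and $\Osl(D)$ not spectral. The opposite behavior occurs in Example \ref{ex:node}.

\section{Quasi-excellent domains}\label{sect:exc}
Let $\Dbar$ be the integral closure of $D$, and let $\nu\colon\Spec(\Dbar)\to\Spec(D)$ be the canonical map. A prime $P$ of $D$ \emph{splits} if $\nu^{-1}(P)$ has more than one element. The aim of this section is to prove that $\Ofl(D)$ is spectral when $D$ is quasi-excellent and only finitely many primes split.

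We use two known theorems. Gabber's weak local uniformization theorem says that a quasi-excellent Noetherian scheme has a covering by regular schemes in the topology of alterations \cite[VII, Th\'eor\`eme 1.1]{ILO}. For an integral scheme, such a covering is refined by a Zariski covering of a proper alteration \cite[II, Th\'eor\`eme 3.2.1]{ILO}. Applying Chow's lemma and normalizing gives the following form.
\begin{enumerate}
\item[(G)] If $D$ is a quasi-excellent domain, there is a projective, surjective, generically finite morphism $\pi\colon X'\to\Spec(D)$, with $X'$ integral and normal, such that every local ring of $X'$ contains a regular local ring containing $D$.
\end{enumerate}
The second is Keeler's version of the Fujita vanishing theorem \cite[Theorem 1.5]{Ke}.
\begin{enumerate}
\item[(F)] Let $Y$ be projective over a Noetherian ring and let $\mathcal{H}$ be ample. There is $m_0$ such that $H^i(Y,\mathcal{H}^{m}\otimes\mathcal{N})=0$ for all $i>0$, all $m\geq m_0$, and all invertible sheaves $\mathcal{N}$ of nonnegative degree on every curve in a closed fiber.
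\end{enumerate}

The next lemma is a variant of Chevalley's theorem, which says that the image of an affine scheme under a finite surjective morphism of Noetherian schemes is affine \cite[II, 6.7.1]{EGA}.

\begin{lemma}\label{lemma:cohom}
Let $R$ be a Noetherian domain of finite dimension, and let $U_1\supseteq U_2\supseteq\cdots$ be nonempty open subsets of $\Spec(R)$. For an $R$-module $N$, put $h^i(N):=\varinjlim_nH^i(U_n,\widetilde{N})$. Suppose that there is a finitely generated module $M$ with $\Supp M=\Spec(R)$ and $h^i(M)=0$ for all $i>0$. Then $T:=\bigcup_nR_{U_n}$ is flat over $R$, and $\Sigma(T)=\bigcap_nU_n$. If all the $U_n$ are equal to $U$, then $U$ is affine.
\end{lemma}
\begin{proof}
The functors $h^i$ commute with direct sums and vanish for $i>\dim R$, and $h^0(R)=T$. Let $c$ be the largest index with $h^c\neq0$. Then $h^c$ is right exact, so $h^c(N)\cong E\otimes_RN$ with $E:=h^c(R)\neq0$. Writing $(-)^*:=\Hom_\ZZ(-,\mathbb{Q}/\ZZ)$, we have
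\[
\Ass\big((E\otimes_RM)^*\big)=\Ass\Hom_R(M,E^*)=\Supp M\cap\Ass E^*\neq\emptyset.
\]
Thus $h^c(M)\neq0$, and so $c=0$. It follows that $h^0=T\otimes_R-$ is exact, that is, $T$ is flat.

If $P\in\bigcap_nU_n$, then $T\subseteq R_P$; otherwise, $T/PT=h^0(R/P)=0$. The last assertion follows from \eqref{eq:flat} and Lemma \ref{lemma:affine}(a).
\end{proof}

\begin{lemma}\label{lemma:num}
Let $D$ be Noetherian and let $\pi\colon X'\to\Spec(D)$ be projective. There is a finite set $\Pi\subseteq\Spec(D)$ such that every prime $Q$ contains some $P\in\Pi$ with the following property:
\begin{enumerate}
\item[$(*)$] if an effective Cartier divisor $Z$ on $X'\otimes_DD_Q$ does not meet $\pi^{-1}(P)$, then $\OO(Z)$ has degree $0$ on every curve in $\pi^{-1}(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Noetherian induction, it suffices to fix $P$ and prove $(*)$ for all $Q$ in a nonempty open subset of $S:=\Spec(D/P)$.

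Choose a finite extension $L$ of the residue field $\kappa(P)$ such that the reduced irreducible components of $\pi^{-1}(P)\otimes_{\kappa(P)} L$ are geometrically integral. Let $S'\to S$ be a finite surjection, with $S'$ integral and with function field $L$. Let $W_1,\dots,W_r$ be the closures of these components in $X'\times_{\Spec(D)} S'$. After shrinking $S$ and $S'$, the $W_j$ cover $X'\times_{\Spec(D)} S'$ and are flat over $S'$ with geometrically integral fibers \cite[IV, 6.9.1 and 9.7.7]{EGA}.

Let $Q\in S$. We may assume $Q\neq P$. Choose a discrete valuation ring $V$ of $L$, with uniformizer $t$, that dominates the local ring of $S'$ at a point over $Q$. The scheme $W:=W_j\times_{S'}\Spec(V)$ is flat over $V$ with integral fibers. Hence it is integral, and $t$ is a prime element of its local ring at each point of the closed fiber.

The pullback of $Z$ to $W$ is an effective Cartier divisor supported on the closed fiber. So it is locally defined by a power $t^e$, and $e$ is constant because the closed fiber is irreducible. Thus $\OO(Z)$ is trivial on $W$. As $j$ varies, the closed fibers of these schemes cover $\pi^{-1}(Q)\otimes_{\kappa(Q)} V/tV$. Degrees can be computed after extending the ground field, so $(*)$ follows.
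\end{proof}

The main step is that a single finite set of primes controls the affineness of all the sets $\Sigma(x)$.

\begin{prop}\label{prop:key}
Let $D$ be a normal quasi-excellent domain. There is a finite set $\Pi\subseteq\Spec(D)$ with the following property: if $x\in K$, $Q\in\Spec(D)$ and $x\in D_P$ for every $P\in\Pi$ contained in $Q$, then $\Sigma(x)\cap\Spec(D_Q)$ is affine.
\end{prop}
\begin{proof}
Take $\pi$ as in (G), and choose $0\neq c\in D$ such that $\pi$ is finite and flat over $\D(c)$. Let $\Pi$ consist of the primes given by Lemma \ref{lemma:num} and of the images of the generic points of $\pi^{-1}(\V(c))$. Then the image of a point of codimension one of $X'$ either has height one or belongs to $\Pi$.

Let $x\neq0$ and $Q$ be as in the statement. Put $Y:=X'\otimes_DD_Q$ and $U:=\Sigma(x)\cap\Spec(D_Q)$.

\medskip
\emph{Claim 1}: the coherent ideal sheaf $\OO_Y\cap x^{-1}\OO_Y$ is invertible.
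\smallskip

Let $\xi\in Y$, and let $R$ be a regular local ring with $D\subseteq R\subseteq\OO_{Y,\xi}$. As $R$ is factorial, we can write $x=a/b$ with $a,b\in R$ coprime.

Let $\mathfrak{p}$ be a height one prime of $\OO_{Y,\xi}$, and put $P:=\mathfrak{p}\cap D\subseteq Q$. Either $P\in\Pi$ or $D_P$ is a valuation ring. In both cases one of $x$, $x^{-1}$ lies in $D_P\subseteq R_{\mathfrak{p}\cap R}$, so $\mathfrak{p}$ does not contain both $a$ and $b$. Since $\OO_{Y,\xi}$ is normal, it follows that $\OO_{Y,\xi}\cap x^{-1}\OO_{Y,\xi}=b\,\OO_{Y,\xi}$.

\medskip
Let $Z$ be the effective Cartier divisor defined by this sheaf. Its points are those at which $x$ is not regular, so $Z$ does not meet $\pi^{-1}(U)$. Every prime of $\Pi$ contained in $Q$ lies in $U$. Applying Lemma \ref{lemma:num} to each prime contained in $Q$, we see that $\OO(Z)$ has degree $0$ on every curve in every fiber of $Y\to\Spec(D_Q)$.

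\medskip
\emph{Claim 2}: $Y\setminus Z=\pi^{-1}(U)$.
\smallskip

Let $Q'\subseteq Q$ be a prime. An irreducible component of $\pi^{-1}(Q')$ that meets $Z$ is contained in $Z$: otherwise it would contain a curve that meets $Z$ without lying in it, and $\OO(Z)$ would have positive degree on that curve. So each connected component $C$ of $\pi^{-1}(Q')$ is either contained in $Z$ or disjoint from it. We must show that $Q'\in U$ in the second case.

Let $Y\to\Spec(B)\to\Spec(D_Q)$ be the Stein factorization. Then $B$ is a domain finite over $D_Q$, and $C$ is the fiber over a prime $\mathfrak{q}$ of $B$ lying over $Q'$. If $C\cap Z=\emptyset$, properness shows that $x$ is regular on the preimage of a neighborhood of $\mathfrak{q}$, and so $x\in B_\mathfrak{q}$. By going-down, each height one prime $P\subseteq Q'$ is the contraction of a prime $\mathfrak{p}\subseteq\mathfrak{q}$, and then $x\in B_\mathfrak{p}\cap K=D_P$. As $D$ is normal, $x\in D_{Q'}$.

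\medskip
By (F), there is a globally generated invertible sheaf $\mathcal{L}$ on $Y$ such that $H^i(Y,\mathcal{L}(nZ))=0$ for all $i>0$ and $n\geq0$. The case $n=0$ shows that $\mathcal{L}$ has no higher direct images on $\Spec(D_Q)$. The $D_Q$-module $M:=H^0(Y,\mathcal{L})$ is finitely generated, nonzero and torsion-free, so it has full support. By Claim 2, for $i>0$,
\[
H^i(U,\widetilde{M})=H^i(Y\setminus Z,\mathcal{L})=\varinjlim_nH^i(Y,\mathcal{L}(nZ))=0.
\]
By Lemma \ref{lemma:cohom}, $U$ is affine.
\end{proof}

\begin{teor}\label{teor:exc}
Let $D$ be a quasi-excellent domain. If $D$ is normal or, more generally, if only finitely many primes of $D$ split, then $\Ofl(D)$ is spectral.
\end{teor}
\begin{proof}
Suppose first that $D$ is normal, and take $\Pi$ as in Proposition \ref{prop:key}. Let $T$ be flat and let $F\subseteq T$ be finite. We have $PT=T$ for $P\in\Pi\setminus\Sigma(T)$. After enlarging $F$ inside $T$, we may thus assume that $PD[F]=D[F]$ for all these primes. Put $A:=\Omega(F)\subseteq T$ and $I:=(D:_DF)$.

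Suppose that a prime $\mathfrak{Q}$ of $A$ contains $I$, and let $Q:=\mathfrak{Q}\cap D$. If $P\in\Pi$ and $P\subseteq Q$, then $PA\neq A$. Hence $P\in\Sigma(T)$, and $F\subseteq D_P$. By Proposition \ref{prop:key}, applied to each element of $F$, the set $\Sigma(F)\cap\Spec(D_Q)$ is affine. Therefore $I$ generates the unit ideal of its ring of sections $(D\setminus Q)^{-1}A$. This is impossible, because $\mathfrak{Q}$ survives in that ring.

So $IA=A$. By Lemma \ref{lemma:affine}, $A$ is a finitely generated flat overring, and condition (ii) of Theorem \ref{teor:flat-spec} holds.

In the general case we check condition (iii). The ring $\Dbar$ is finite over $D$, hence quasi-excellent. Let $T$ be flat and let $O\supseteq\Sigma(T)$ be open. Removing from $O$ the sets $\V(P)$, where $P$ splits and $P\notin\Sigma(T)$, we may assume that all split primes in $O$ lie in $\Sigma(T)$.

A prime $\mathfrak{p}$ of $\Dbar$ satisfies $T\Dbar\subseteq\Dbar_\mathfrak{p}$ if $\nu(\mathfrak{p})\in\Sigma(T)$, and $\mathfrak{p}T\Dbar=T\Dbar$ otherwise. So $T\Dbar$ is flat over $\Dbar$, and its associated set of primes is $\nu^{-1}(\Sigma(T))$. By the normal case, there is an affine open set $U'$ with
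\begin{equation}\label{eq:upstairs}
\nu^{-1}(\Sigma(T))\subseteq U'\subseteq\nu^{-1}(O).
\end{equation}
By the choice of $O$, the set $U'$ is a union of fibers of $\nu$. As $\nu$ is closed, $U'=\nu^{-1}(U)$ for an open set $U$, which is affine by Chevalley's theorem. Finally, $\Sigma(T)\subseteq U\subseteq O$.
\end{proof}

Consider the quadric cone $R:=k[a,b,c,d]/(ad-bc)$ over a field $k$. The complement of the plane $\V(a,b)$ is not affine, even after localizing at the vertex, because it meets the plane $\V(c,d)$ in a punctured plane. By Theorems \ref{teor:flat-proc} and \ref{teor:exc}, $\Ofl(R)$ is spectral but not proconstructible. Chaining infinitely many such cones shows that quasi-excellence cannot be dropped.

\begin{ex}\label{ex:normal}
There is a normal Noetherian domain $D$ of dimension $3$ such that $\Ofl(D)$ is not spectral.

Take indeterminates $s_n,u_n,v_n$ for $n\geq1$. Let $R_n:=\CC[s_n,s_nu_n,s_nv_n,s_nu_nv_n]$, and let $\mathfrak{m}_n$ be the ideal of its four generators. Let $L_n$ be the field generated over $\CC$ by the indeterminates of index different from $n$. Let $D$ be the localization of $R':=\bigotimes_nR_n$ at the complement of $\bigcup_n\mathfrak{m}_nR'$. By \cite[Proposition 1]{Ho2}, $D$ is a Noetherian domain whose maximal ideals are the $M_n:=\mathfrak{m}_nD$, and $D_{M_n}$ is the local ring of the quadric cone $L_n\otimes_\CC R_n$ at its vertex. So $D$ is normal of dimension $3$.

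Put $u_0:=0$, $\ell_n:=u_n-v_{n+1}$ for $n\geq0$, and $g_n:=s_n\ell_{n-1}\ell_n$ for $n\geq 1$. Then $L_n\otimes_\CC R_n=L_n[a,b,c,d]$, where
\[
a=g_n,\qquad b=s_n\ell_{n-1},\qquad c=s_n\ell_n,\qquad d=s_n.
\]
Up to factors in $L_n^\times$, the elements $g_{n+1}^{-1}$ and (if $n\geq 2$) $g_{n-1}^{-1}$ equal $b/a$ and $c/a$, while $g_j\in L_n^\times$ for $|j-n|>1$. Hence $T:=D[g_1^{-1},g_2^{-1},\dots]$ satisfies $TD_{M_n}=D_{M_n}[g_n^{-1}]$ for all $n$. So $T$ is flat and $T\neq D$.

The minimal primes of $g_nD_{M_n}$ are $(a,b)$ and $(a,c)$. The localizations at these primes are the $\ell_{n-1}$-adic and the $\ell_n$-adic valuation rings of $K$, respectively. Thus the height one primes of $D$ outside $\Sigma(T)$ are the centers $P_0,P_1,\dots$ of the $\ell_n$-adic valuations, and $P_n\subseteq M_j$ if and only if $j\in\{n,n+1\}$.

Suppose that $U\neq\Spec(D)$ is an affine open set containing $\Sigma(T)$. Its complement is a finite union of sets $\V(P_n)$; let $n$ be the largest index that occurs. Then $U\cap\Spec(D_{M_{n+1}})$ is the complement of the single plane $\V(a,b)$, which is not affine. So no such $U$ exists, and condition (iii) of Theorem \ref{teor:flat-spec} fails.
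\end{ex}

\section{Domains essentially of finite type over a field}\label{sect:ft}
For these domains the hypothesis of Theorem \ref{teor:exc} is also necessary. The proof again builds an infinite chain of divisors, using the following form of Bertini's theorem.

\begin{lemma}\label{lemma:bertini}
Let $B$ be a normal domain essentially of finite type over a field $k$. Let $W\subseteq\Spec(B)$ be a nonempty closed set of codimension at least $2$, and let $\Phi$ be a nonempty finite set of primes outside $W$. There is $f\in B$ such that $\V(f)$ is irreducible of codimension $1$, contains $W$ and is disjoint from $\Phi$.
\end{lemma}
\begin{proof}
The ring $B$ is a localization of a normal finitely generated $k$-algebra. Passing to this algebra and to the closure of $W$, we may assume that $B$ is finitely generated. Replacing $k$ by its algebraic closure in $B$, we may assume that $\Spec(B)$ is geometrically irreducible. We may also replace each member of $\Phi$ by a maximal ideal that contains it and lies outside $W$.

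Let $W=\V(g_0,\dots,g_r)$, and let $a_0=1,a_1,\dots,a_m$ generate $B$. The products $g_ia_j$ embed $\Spec(B)\setminus W$ as a locally closed subscheme, of dimension at least $2$, of a projective space over $k$. Some form $G$ of positive degree vanishes at no point of $\Phi$ and cuts this subscheme in an irreducible set. If $k$ is infinite, a general linear form will do \cite[Th\'eor\`eme 6.3(4)]{Jo}. If $k$ is finite, the forms satisfying the first condition have positive density, and those satisfying the second have density one \cite[Theorem 1.1]{CP}.

Let $f:=G(g_ia_j)$. Then $\V(f)$ contains $W$ and misses $\Phi$, and $\V(f)\setminus W$ is irreducible. Each component of $\V(f)$ has codimension $1$, so none lies in $W$. Hence $\V(f)$ is irreducible.
\end{proof}

\begin{teor}\label{teor:ft}
Let $D$ be a domain essentially of finite type over a field. Then $\Ofl(D)$ is spectral if and only if only finitely many primes of $D$ split in $\Dbar$.
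\end{teor}
\begin{proof}
Since $D$ is excellent, the condition is sufficient by Theorem \ref{teor:exc}. Suppose that infinitely many primes split.

The map $\nu$ is finite and preserves heights. Every split prime contains the conductor $\mathfrak{c}:=(D:\Dbar)\neq(0)$, so the set $\Theta$ of split primes of height at least $2$ is infinite. Take a closed set that is minimal among those containing infinitely many members of $\Theta$. It is irreducible, say equal to $\V(P_0)$. A closed set not containing $P_0$ contains only finitely many members of $\Theta\cap\V(P_0)$.

Let $\Phi$ be the finite set formed by $\nu^{-1}(P_0)$ and the height one primes of $\Dbar$ containing $\mathfrak{c}$. Put $Z_0:=\emptyset$. For $n\geq1$ we construct $f_n\in\Dbar$ and $\mathfrak{q}_n\in\Spec(\Dbar)$ such that, with $Z_n:=\V(f_n)$,
\begin{enumerate}
\item $Z_n$ is irreducible of codimension $1$ and disjoint from $\Phi$;
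\item $\mathfrak{q}_n\in\nu^{-1}(\nu(Z_n))\setminus(Z_1\cup\dots\cup Z_n)$;
\item $\nu^{-1}(\nu(Z_{n-1}))\subseteq Z_{n-1}\cup Z_n$.
\end{enumerate}

Suppose that $Z_0,\dots,Z_{n-1}$ are given. The closed set $C:=\nu(Z_0\cup\dots\cup Z_{n-1})$ does not contain $P_0$, so there is $Q\in\Theta\setminus C$ with $Q\supsetneq P_0$. Choose distinct primes $\mathfrak{p}$ and $\mathfrak{q}_n$ over $Q$, and let
\[
W:=\V(\mathfrak{p})\cup\nu^{-1}\big(\nu(Z_{n-1}\cap\V(\mathfrak{c}))\big).
\]
By (1), $W$ has codimension at least $2$. It contains neither $\mathfrak{q}_n$ nor a prime over $P_0$, by incomparability and because $Q,P_0\notin C$. So $W$ is disjoint from $\Phi\cup\{\mathfrak{q}_n\}$. Lemma \ref{lemma:bertini} gives $f_n$ such that (1) holds, $W\subseteq Z_n$ and $\mathfrak{q}_n\notin Z_n$. Then (2) holds because $\mathfrak{p}\in Z_n$ and $Q\notin C$, and (3) holds because $\nu$ is injective outside $\V(\mathfrak{c})$.

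Now let $U_n:=\Spec(D)\setminus\nu(Z_1\cup\dots\cup Z_n)$. By (3),
\[
\nu^{-1}(U_{n+1})\subseteq\D(f_1\cdots f_{n+1})\subseteq\nu^{-1}(U_n).
\]
The middle set is affine. Hence, for the $D$-module $M:=\Dbar$, the restriction maps $H^i(U_n,\widetilde M)\to H^i(U_{n+1},\widetilde M)$ are zero for $i>0$. By Lemma \ref{lemma:cohom}, there is a flat overring $T$ with $\Sigma(T)=\bigcap_nU_n$. The complement of $\nu^{-1}(\Sigma(T))$ is $\bigcup_nZ_n$.

If $\Ofl(D)$ were spectral, Theorem \ref{teor:flat-spec} would give an affine open set $U$ with $\Sigma(T)\subseteq U\subseteq U_1$. The complement $Z$ of the affine set $\nu^{-1}(U)$ is nonempty, of pure codimension $1$, and contained in $\bigcup_nZ_n$. So it is the union of finitely many $Z_n$. If $n$ is the largest index that occurs, (2) gives $\mathfrak{q}_n\in\nu^{-1}(\nu(Z))\setminus Z$. This is absurd, since $Z$ is a union of fibers of $\nu$.
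\end{proof}

\begin{ex}\label{ex:node}
Let $k$ be a field, let $A:=k[t(t-1),t^2(t-1)]$ be the ring of a nodal cubic, and let $D:=A[y]$. Every prime of $D$ containing the ideal of the node splits in $\Dbar=k[t,y]$. Hence $\Ofl(D)$ is not spectral, although $\Ofl(A)$ and $\Osl(D)$ are. By Corollary \ref{cor:dim1}, no example of smaller dimension exists.
\end{ex}

\begin{ex}\label{ex:complete}
Theorem \ref{teor:ft} does not hold for all excellent domains. Let $B:=\CC[x][[y]]$ and $D:=\CC[x^2]+yB$. Then $D$ is finite over the excellent ring $\CC[x^2][[y]]$ \cite{Va}, and $\Dbar=B$ is regular. The maximal ideals of $B$ are the $M_\alpha:=(x-\alpha,y)$. The map $\nu$ identifies $M_\alpha$ with $M_{-\alpha}$ and makes no other identification, so infinitely many primes split.

A height one prime $\mathfrak{p}\neq yB$ lies in exactly one maximal ideal, because $B/\mathfrak{p}$ is a $y$-adically complete domain and $B/(\mathfrak{p},y)$ is Artinian.

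Let $T$ be flat over $D$ and let $O\supseteq\Sigma(T)$ be open. Choose an affine $U'$ as in \eqref{eq:upstairs}, and let $Z$ be its complement. If $Z\supseteq\V(y)$, then $Z$ is a union of fibers of $\nu$. Otherwise, $Z$ contains finitely many $M_\alpha$. For each of them $TB\nsubseteq B_{M_{-\alpha}}$, so $M_{-\alpha}$ contains a height one prime $\mathfrak{p}$ with $TB\nsubseteq B_\mathfrak{p}$. Add these divisors $\V(\mathfrak{p})$ to $Z$. In both cases we get a divisor that is a union of fibers of $\nu$ and misses $\nu^{-1}(\Sigma(T))$. Its complement is affine because $B$ is regular, and descends to an affine open set between $\Sigma(T)$ and $O$ by Chevalley's theorem. Hence $\Ofl(D)$ is spectral.
\end{ex}

\begin{thebibliography}{99}
\bibitem{BGS} S. Boissi\`ere, O. Gabber and O. Serman, \emph{Sur le produit de vari\'et\'es localement factorielles ou $\mathbb{Q}$-factorielles}, arXiv:1104.1861.
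\bibitem{Br} H. Brenner, \emph{The affine class group of a normal scheme}, Comm. Algebra 31 (2003), 2849--2867.
\bibitem{CP} F. Charles and B. Poonen, \emph{Bertini irreducibility theorems over finite fields}, J. Amer. Math. Soc. 29 (2016), 81--94.
\bibitem{dJO} A. J. de Jong and N. Olander, \emph{On weakly \'etale morphisms}, arXiv:2202.05875.
\bibitem{Fi} C. A. Finocchiaro, \emph{Spectral spaces and ultrafilters}, Comm. Algebra 42 (2014), 1496--1508.
\bibitem{FS} C. A. Finocchiaro and D. Spirito, \emph{Suprema in spectral spaces and the constructible closure}, arXiv:1906.07053.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II, IV, Publ. Math. IH\'ES 8, 20, 24, 28, 32 (1961--1967).
\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem{HR} W. Heinzer and M. Roitman, \emph{Well-centered overrings of an integral domain}, J. Algebra 272 (2004), 435--455.
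\bibitem{Ho1} M. Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. 142 (1969), 43--60.
\bibitem{Ho2} M. Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. 40 (1973), 215--219.
\bibitem{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.
\bibitem{Ke} D. S. Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra 259 (2003), 243--283; corrected version, arXiv:math/0108068.
\bibitem{Ri} F. Richman, \emph{Generalized quotient rings}, Proc. Amer. Math. Soc. 16 (1965), 794--799.
\bibitem{Sp} D. Spirito, \emph{Topological properties of localizations, flat overrings and sublocalizations}, J. Pure Appl. Algebra 223 (2019), 1322--1336.
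\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{Va} P. Valabrega, \emph{On the excellent property for power series rings over polynomial rings}, J. Math. Kyoto Univ. 15 (1975), 387--395.
\end{thebibliography}

\end{document}
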